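\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\newcommand{\tac}{\mathrm{tac}}
\newcommand{\KA}{K_{\mathrm{Ai}}}

\begin{document}

\title[Interpolation and the tacnode kernel]
{Interpolation by exponential polynomials and the extended tacnode kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Johansson's formula for the correlation kernel of
non-colliding Brownian motions with two starting points and arbitrary endpoints,
and of its convergence to the extended tacnode kernel. The kernel is a Gaussian
integral of an interpolating exponential polynomial. Partial fractions turn the
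interpolation problem into two linear equations coupled by Hankel operators, and
their solution is the formula. The scaling limit follows from one elementary
inequality and dominated convergence.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sect1}

\subsection{Introduction}\label{sect1.1}
Brownian bridges conditioned to avoid each other form a determinantal point
process, \cite{KM59}, \cite{EM98}, \cite{Jo03}. Suppose that the bridges come in
two large groups, each with its own starting point and endpoint. At a critical
distance the regions filled by the two groups are tangent, and the local
statistics at the point of contact are described by the {\it tacnode process}.

This process was found for random walks by Adler, Ferrari and van Moerbeke,
\cite{AFvM13}, and for Brownian motions at a single time by Delvaux, Kuijlaars and
Zhang, \cite{DKZ11}, who used a $4\times4$ Riemann--Hilbert problem. Johansson,
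\cite{Jo13}, treated Brownian motions at several times. He proved two theorems: an
exact formula for finitely many paths with two starting points and arbitrary
endpoints, and the convergence of this formula to the extended tacnode kernel.
Ferrari and Vet\H{o}, \cite{FV12}, took the first theorem as given and extended the
second to groups of unequal size. Delvaux, \cite{De12}, identified their kernel with
the Riemann--Hilbert kernel. The process also occurs in domino tilings,
\cite{AJvM14}, and for bridges on a circle, \cite{LW16}; see \cite{Xu26} for
recent results and further references.

The purpose of this paper is to prove both theorems of \cite{Jo13} in a simpler way.
The derivation of the exact formula in \cite{Jo13}, which is the only one we know of,
passes through Schur polynomials, Toeplitz determinants, the
Geronimo--Case/Borodin--Okounkov identity and a continuum limit of discrete Fredholm
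determinants. We use none of these. To invert the Karlin--McGregor matrix is to
interpolate a Gaussian by exponentials. When the starting points merge into $a_1$
and $a_2$, the interpolant takes the form $e^{a_1w}P_1(w)+e^{a_2w}P_2(w)$ with
polynomials $P_1,P_2$. After a Laplace transform the interpolation conditions read
\[
r_1+T_1r_2=f_1,\qquad r_2+T_2r_1=f_2,
\]
where $T_1,T_2$ are Hankel operators. Johansson's formula results from solving this
system. For the scaling limit we then need only three single contour
integrals. One inequality controls all three, and it replaces the asymptotics of
Hermite and Laguerre polynomials used in \cite{Jo13}.

Several ingredients come from earlier work. The Gaussian integral
\eqref{gauss} is used in \cite{Jo01} and \cite{Jo13}. For a single starting point the
role of Lagrange interpolation can be seen in \cite{Jo01} and \cite{KT13}. Hankel
operators of the present kind underlie the operator proofs of the
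Borodin--Okounkov identity and its continuous analogue, \cite{BW00}, \cite{BC03}.
The {\it limiting} kernel was expanded in powers of the Airy Hankel operator in
\cite{Jo13}, \cite{AJvM14} and \cite{FV12}, and a related formula holds at a hard edge,
\cite{FV17}. Splitting the double integrals into single ones is also done in
\cite{Jo13} and \cite{FV12}, and section \ref{sect3} is a shortened form of the
saddle point analysis in \cite{FV12}. What we add is the direct passage from the
Karlin--McGregor matrix to the system above. No result of these papers is used in
the proofs.

\subsection{Results}\label{sect1.2}
Let $p_t(x,y)=(2\pi t)^{-1/2}e^{-(x-y)^2/2t}$ for $t>0$, and $p_t=0$ for $t\le0$.
Non-colliding Brownian bridges from $\mu_1<\dots<\mu_N$ at time $0$ to
$\nu_1<\dots<\nu_N$ at time $1$ have, by \cite{KM59} and \cite{EM98}, the extended kernel
\begin{equation}\label{EM}
-p_{t-s}(u,v)+\sum_{j,k=1}^Np_{1-s}(u,\nu_k)(A^{-1})_{kj}\,p_t(\mu_j,v),
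\qquad A_{jk}=p_1(\mu_j,\nu_k).
\end{equation}
Here and below $0<s,t<1$ and $u,v\in\mathbb{R}$. Let $N=n+m$ with $n,m\ge1$, let
$a_1<a_2$ and $a=a_2-a_1$, and for a positive integer $K$ take
\[
\mu_j=\begin{cases}a_1+a(j-1)/K,&1\le j\le n,\\ a_2+a(j-1)/K,&n<j\le N.\end{cases}
\]
Denote by $\mathcal{L}_K$ and $q$ the kernel \eqref{EM} and $p_{t-s}(u,v)$
respectively, each multiplied by the conjugation factor
$\exp\bigl(\frac{u^2}{2(1-s)}-\frac{v^2}{2(1-t)}\bigr)$. As in \cite{Jo13} the origin
is placed between the two groups of endpoints. Except when $\mathcal{L}_K$ is involved we
allow repetitions, so that
\[
\nu_1\le\dots\le\nu_n<0<\nu_{n+1}\le\dots\le\nu_N .
\]

\begin{remark}[Notation]
We write $\Gamma_c$ for the line $\re w=c$, oriented upwards. The positively
oriented simple closed curves $\gamma_1\subset\{\re z<0\}$ and $\gamma_2\subset\{\re z>0\}$
surround $\nu_1,\dots,\nu_n$ and $\nu_{n+1},\dots,\nu_N$ respectively.
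All $L^2$ spaces are real, and $\psi_1\otimes\psi_2$ is the operator with kernel
$\psi_1(x)\psi_2(y)$.
\end{remark}

Everything will be expressed through the four entire functions
\begin{align*}
F(z)&=\frac{1}{\sqrt{1-s}}\exp\frac{2uz-sz^2}{2(1-s)},&
G(w)&=\frac{1}{\sqrt{1-t}}\exp\frac{tw^2-2vw}{2(1-t)},\\
E_1(z)&=e^{a_1z}\prod_{j=1}^n\Bigl(1-\frac z{\nu_j}\Bigr),&
E_2(z)&=e^{a_2z}\prod_{j=n+1}^N\Bigl(1-\frac z{\nu_j}\Bigr).
\end{align*}
In this notation the objects defined in \cite{Jo13} are, for $x,y\ge1$,
\begin{align*}
M_0(x,y)&=\frac a{(2\pi i)^2}\int_{\gamma_1}d\zeta\int_{\gamma_2}d\omega\,
\frac{E_2(\zeta)E_1(\omega)}{E_1(\zeta)E_2(\omega)}\,
\frac{e^{a(x-1)\zeta-a(y-1)\omega}}{\zeta-\omega},\\
\mathcal{B}(x)&=\frac{\sqrt a}{(2\pi i)^2}\int_{\Gamma_0}dw\int_{\gamma_1}d\zeta\,
G(w)E_1(w)\frac{E_2(\zeta)}{E_1(\zeta)}\,\frac{e^{a(x-1)\zeta}}{\zeta-w},\\
\beta(x)&=\frac{\sqrt a}{2\pi i}\int_{\Gamma_0}G(w)E_2(w)e^{a(x-1)w}\,dw,\\
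\mathcal{C}(y)&=\frac{\sqrt a}{(2\pi i)^2}\int_{\gamma_1}dz\int_{\gamma_2}d\omega\,
\frac{F(z)E_1(\omega)}{E_1(z)E_2(\omega)}\,\frac{e^{-a(y-1)\omega}}{\omega-z},
\end{align*}
and
\begin{align}\label{defL}
L(s,u,t,v)&=\frac1{(2\pi i)^2}\int_{\Gamma_0}dw\int_{\gamma_1}dz\,
\frac{F(z)G(w)E_1(w)}{E_1(z)(w-z)}\notag\\
&\quad+\frac{\det(I-M_0+(\mathcal{B}+\beta)\otimes\mathcal{C})_{L^2[1,\infty)}}
{\det(I-M_0)_{L^2[1,\infty)}}-1 .
\end{align}
Let $\hat M_0$ and $\hat L$ be the same expressions for the reflected data
\begin{equation}\label{refl}
(n,m,a_1,a_2,\nu_j,u,v)\longmapsto(m,n,-a_2,-a_1,-\nu_{N+1-j},-u,-v).
\end{equation}
The formulas in \cite{Jo13} contain two free constants $d_1,d_2$, which cancel by
\eqref{rankone} below. The reflected integrals are written out there with the
integration variables negated and with a factor $(-1)^n$ in each of
$\hat{\mathcal{B}},\hat\beta,\hat{\mathcal{C}}$, which also cancels. The next lemma
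shows that $L$ and $\hat L$ make sense; its proof is completed in section \ref{sect4}.

\begin{lemma}\label{lem:pos}
The operators $M_0$ and $\hat M_0$ have finite rank, and
$\det(I-M_0)=\det(I-\hat M_0)>0$.
\end{lemma}

Set $\mathcal{L}=L+\hat L-q$. The first theorem is \cite[Theorem 1.4]{Jo13}.

\begin{theorem}\label{thm:finite}
For distinct endpoints, $\mathcal{L}_K(s,u,t,v)\to\mathcal{L}(s,u,t,v)$ pointwise as
$K\to\infty$.
\end{theorem}

The kernel $\mathcal{L}$ is continuous in $\nu$, so it also describes the limit in
which endpoints merge. Let $\mathcal{L}_n$ be $\mathcal{L}$ in the symmetric case
\begin{equation}\label{sym}
m=n,\qquad a_1=\nu_1=\dots=\nu_n=-\frac a2,\qquad a_2=\nu_{n+1}=\dots=\nu_{2n}=\frac a2 .
\end{equation}
For real $\sigma,\tau_1,\tau_2,\xi_1,\xi_2$ we use the scaling
\begin{equation}\label{scaling}
\begin{gathered}
a=2\sqrt n+\sigma n^{-1/6},\qquad u=\tfrac12\xi_1n^{-1/6},\qquad v=\tfrac12\xi_2n^{-1/6},\\
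s=\tfrac12(1+\tau_1n^{-1/3}),\qquad t=\tfrac12(1+\tau_2n^{-1/3}),
\end{gathered}
\end{equation}
and the normalization $d_i=2^{-1/2}n^{-1/12}c_i$, where
\[
c_1=e^{\tau_1(\sigma+\xi_1)+\frac23\tau_1^3},\qquad
c_2=e^{-\tau_2(\sigma+\xi_2)-\frac23\tau_2^3}.
\]
Let $\tilde\sigma=2^{2/3}\sigma$, let
$\KA(x,y)=\int_0^\infty\Ai(x+\lambda)\Ai(y+\lambda)\,d\lambda$, and put
\begin{align*}
B_{\xi,\tau}(x)&=2^{1/6}\int_0^\infty e^{2^{1/3}\lambda\tau}
\Ai(\xi+\tau^2+2^{1/3}\lambda)\Ai(x+\lambda)\,d\lambda,\\
b_{\xi,\tau}(x)&=2^{1/6}e^{-2\tau\xi+2^{1/3}\tau x}\Ai(-\xi+\tau^2+2^{1/3}x).
\end{align*}
With both determinants taken on $L^2(\tilde\sigma,\infty)$, define
\begin{align}\label{Ltac}
&L_\tac(\tau_1,\xi_1,\tau_2,\xi_2)\notag\\
&\quad=\int_0^\infty e^{\lambda(\tau_2-\tau_1)}
\Ai(\xi_1+\tau_1^2+\sigma+\lambda)\Ai(\xi_2+\tau_2^2+\sigma+\lambda)\,d\lambda\notag\\
&\qquad+\frac{\det(I-\KA+(B_{\xi_2+\sigma,\tau_2}-b_{\xi_2+\sigma,\tau_2})\otimes
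B_{\xi_1+\sigma,-\tau_1})}{\det(I-\KA)}-1 .
\end{align}
The denominator is the Tracy--Widom distribution function at $\tilde\sigma$.
The {\it extended tacnode kernel} is
\begin{align}\label{calLtac}
\mathcal{L}_\tac(\tau_1,\xi_1,\tau_2,\xi_2)&=L_\tac(\tau_1,\xi_1,\tau_2,\xi_2)
+e^{2\tau_1\xi_1-2\tau_2\xi_2}L_\tac(\tau_1,-\xi_1,\tau_2,-\xi_2)\notag\\
&\quad-c_1c_2\,p_{2(\tau_2-\tau_1)}(\xi_1,\xi_2).
\end{align}
The second theorem is \cite[Theorem 1.5]{Jo13}.

\begin{theorem}\label{thm:tac}
Under the scaling \eqref{scaling},
\[
\lim_{n\to\infty}d_1d_2\,\mathcal{L}_n(s,u,t,v)=\mathcal{L}_\tac(\tau_1,\xi_1,\tau_2,\xi_2).
\]
\end{theorem}

Theorem \ref{thm:finite} is proved in section \ref{sect2} and theorem \ref{thm:tac}
in section \ref{sect3}. A few elementary lemmas are postponed to section \ref{sect4}.
The only property of Fredholm determinants needed for the two theorems, besides the
criterion for invertibility, is that for a trace class operator $M$ with $I-M$ invertible,
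\begin{equation}\label{rankone}
\frac{\det(I-M+\psi_1\otimes\psi_2)}{\det(I-M)}-1=\langle\psi_2,(I-M)^{-1}\psi_1\rangle .
\end{equation}

\section{The kernel for finitely many paths}\label{sect2}

\subsection{An interpolation formula}\label{sect2.1}
Let $V$ be the space of functions
\[
h(w)=e^{a_1w}P_1(w)+e^{a_2w}P_2(w),\qquad \deg P_1<n,\quad\deg P_2<m,
\]
where $P_1,P_2$ are real polynomials. Zeros are always counted with multiplicity.
We need a classical consequence of Rolle's theorem, proved in section \ref{sect4}.

\begin{lemma}\label{lem:rolle}
If $h\in V$ has at least $N$ real zeros, then $P_1=P_2=0$.
\end{lemma}

Hence $\dim V=N$, and there is a unique $h_F\in V$ such that $h_F-F$ vanishes at
$\nu_1,\dots,\nu_N$.

\begin{proposition}\label{prop:interp}
For distinct endpoints,
\[
\lim_{K\to\infty}(\mathcal{L}_K+q)=\frac1{2\pi i}\int_{\Gamma_0}G(w)h_F(w)\,dw .
\]
\end{proposition}

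\begin{proof}
The numbers $\lambda_j=\sum_kp_{1-s}(u,\nu_k)(A^{-1})_{kj}$ satisfy
$\sum_j\lambda_jp_1(\mu_j,\nu_k)=p_{1-s}(u,\nu_k)$. Multiplying this equation by
$\sqrt{2\pi}\exp\bigl(\frac{\nu_k^2}2+\frac{u^2}{2(1-s)}\bigr)$, we see that
\[
h_K(w)=e^{\frac{u^2}{2(1-s)}}\sum_{j=1}^N\lambda_je^{-\mu_j^2/2}e^{\mu_jw}
\]
satisfies $h_K(\nu_k)=F(\nu_k)$ for all $k$. The Gaussian integral
\begin{equation}\label{gauss}
\frac1{2\pi i}\int_{\Gamma_0}G(w)e^{\mu w}\,dw
=e^{\frac{\mu^2}2-\frac{v^2}{2(1-t)}}\,p_t(\mu,v)
\end{equation}
then gives $\mathcal{L}_K+q=\frac1{2\pi i}\int_{\Gamma_0}Gh_K\,dw$.

Put $w_K=\frac Ka(e^{aw/K}-1)$. The span of the functions $e^{\mu_jw}$ has the basis
\[
e^{a_1w}w_K^{\,j}\quad(0\le j<n),\qquad e^{\mu_{n+1}w}w_K^{\,j}\quad(0\le j<m),
\]
which converges pointwise to the basis $e^{a_1w}w^j$, $e^{a_2w}w^j$ of $V$. The matrix of
values of the latter basis at $\nu_1,\dots,\nu_N$ is invertible by lemma
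\ref{lem:rolle}, so the coefficients of $h_K$ converge to those of $h_F$. On
$\Gamma_0$ we have $|w_K|\le|w|$ and $G$ has Gaussian decay. Dominated convergence
finishes the proof.
\end{proof}

We now solve the interpolation problem, allowing repeated endpoints. For an entire
function $\psi$, real on $\mathbb{R}$, and $x>0$, set
\[
S_1\psi(x)=\frac1{2\pi i}\int_{\gamma_1}e^{xz}\frac{\psi(z)}{E_1(z)}\,dz,\qquad
S_2\psi(x)=-\frac1{2\pi i}\int_{\gamma_2}e^{-xz}\frac{\psi(z)}{E_2(z)}\,dz .
\]
Define
\begin{gather*}
f_1=S_1F,\qquad f_2=S_2F,\qquad k_1=S_1E_2,\qquad k_2=S_2E_1,\\
g_1(x)=\frac1{2\pi i}\int_{\Gamma_0}e^{-xw}G(w)E_1(w)\,dw,\qquad
g_2(x)=\frac1{2\pi i}\int_{\Gamma_0}e^{xw}G(w)E_2(w)\,dw .
\end{gather*}
These six functions are real and decay at least exponentially. The reflection
\eqref{refl} replaces $F(z),G(z),E_1(z),E_2(z)$ by $F(-z),G(-z),E_2(-z),E_1(-z)$, and
therefore interchanges the indices $1$ and $2$ in $f_i,g_i,k_i$. Let $T_i$ be the
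self-adjoint operator on $L^2(0,\infty)$ with kernel $k_i(x+y)$. On
$\mathcal{H}=L^2(0,\infty)\oplus L^2(0,\infty)$ put
\[
T=\begin{pmatrix}0&T_1\\T_2&0\end{pmatrix},\qquad f=(f_1,f_2),\qquad g=(g_1,g_2).
\]

\begin{proposition}\label{prop:solve}
The operator $T$ has finite rank, $I+T$ is invertible, and
\[
\frac1{2\pi i}\int_{\Gamma_0}G(w)h_F(w)\,dw=\langle g,(I+T)^{-1}f\rangle .
\]
\end{proposition}

\begin{proof}
Let $X_1$ be the span of the functions $x^le^{\nu x}$, where $\nu$ is one of
$\nu_1,\dots,\nu_n$ and $l\ge0$ is less than its multiplicity. Define $X_2$ likewise from
$x^le^{-\nu x}$ and $\nu_{n+1},\dots,\nu_N$, and let $X=X_1\oplus X_2\subset\mathcal{H}$.
If the principal parts of $\psi/E_1$ add up to $\sum c_{\nu,l}(z-\nu)^{-l-1}$, then
\begin{equation}\label{residue}
S_1\psi(x)=\sum c_{\nu,l}\,\frac{x^l}{l!}\,e^{\nu x},
\end{equation}
and the Laplace transform of this function is again that sum of principal parts.
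The reflected statement holds for $S_2$. Thus $S\psi=(S_1\psi,S_2\psi)$ lies in $X$, and
$S\psi=0$ exactly when $\psi$ vanishes at $\nu_1,\dots,\nu_N$. In particular $k_i\in X_i$.
Since $X_i$ is invariant under translations, $T$ maps $\mathcal{H}$ into $X$ and has finite rank.

Given $h\in V$, let $r_i=S_i(e^{a_iz}P_i)$. The function $e^{a_iz}P_i/E_i$ is rational
and vanishes at infinity, so it is the sum of its principal parts. By
\eqref{residue}, $h\mapsto r=(r_1,r_2)$ is therefore a bijection from $V$ to $X$, and
\begin{align}
e^{a_1w}P_1(w)&=E_1(w)\int_0^\infty e^{-yw}r_1(y)\,dy,\qquad\re w\ge0,\label{lap1}\\
e^{a_2w}P_2(w)&=E_2(w)\int_0^\infty e^{yw}r_2(y)\,dy,\qquad\ \ \re w\le0.\label{lap2}
\end{align}
Formula \eqref{lap2} is valid on $\gamma_1$ and gives $S_1(e^{a_2z}P_2)=T_1r_2$.
Formula \eqref{lap1} is valid on $\gamma_2$ and gives $S_2(e^{a_1z}P_1)=T_2r_1$. Both
are valid on $\Gamma_0$, where we may integrate them against $G$. We conclude that
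\begin{equation}\label{key}
Sh=(I+T)r,\qquad \frac1{2\pi i}\int_{\Gamma_0}G(w)h(w)\,dw=\langle g,r\rangle .
\end{equation}

Suppose that $r\in\mathcal{H}$ and $(I+T)r=0$. Then $r=-Tr\in X$, so $r$ comes from some
$h\in V$, and $Sh=0$ by \eqref{key}. This $h$ has $N$ real zeros, so $r=0$ by lemma
\ref{lem:rolle}. As $T$ has finite rank, $I+T$ is invertible. Finally $Sh_F=SF=f$,
and \eqref{key} with $h=h_F$ is the asserted formula.
\end{proof}

\subsection{Proof of theorem \ref{thm:finite}}\label{sect2.2}
By the two propositions it remains to check that
\begin{equation}\label{block}
L+\hat L=\langle g,(I+T)^{-1}f\rangle .
\end{equation}
Identify $L^2[1,\infty)$ with $L^2(0,\infty)$ through the unitary map
$\psi\mapsto a^{-1/2}\psi(1+x/a)$. In each double integral of section \ref{sect1.2} insert
\[
\frac1{w-z}=\int_0^\infty e^{\lambda(z-w)}\,d\lambda,\qquad\re z<\re w .
\]
The integrals converge absolutely and factor. The first term of \eqref{defL}
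becomes $\langle f_1,g_1\rangle$, and
\begin{equation}\label{dict}
M_0=T_1T_2,\qquad\mathcal{B}=-T_1g_1,\qquad\beta=g_2,\qquad\mathcal{C}=-T_2f_1 .
\end{equation}
By reflection $\hat M_0=T_2T_1$. If $T_1T_2\psi=\psi$, then $(I+T)(\psi,-T_2\psi)=0$ and
so $\psi=0$. Thus $I-T_1T_2$ and its adjoint $I-T_2T_1$ are invertible, and
\eqref{rankone} gives
\begin{equation}\label{Lres}
L=\langle f_1,g_1\rangle+\bigl\langle T_2f_1,(I-T_1T_2)^{-1}(T_1g_1-g_2)\bigr\rangle .
\end{equation}

The equation $(I+T)r=(f_1,0)$ has the solution $r_2=-(I-T_2T_1)^{-1}T_2f_1$,
$r_1=f_1-T_1r_2$. For this $r$,
\[
\langle g,r\rangle=\langle g_1,f_1\rangle+\langle g_2-T_1g_1,r_2\rangle=L
\]
by \eqref{Lres}. So $L=\langle g,(I+T)^{-1}(f_1,0)\rangle$, and by reflection
$\hat L=\langle g,(I+T)^{-1}(0,f_2)\rangle$. Adding these gives \eqref{block}. Note that
\eqref{block} and \eqref{Lres} hold for repeated endpoints too. \qed

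\section{Asymptotics at the tacnode}\label{sect3}

In the case \eqref{sym} the reflection \eqref{refl} changes only the signs of $u$ and
$v$. Hence $T_2=T_1$, the function $g_2$ is $g_1$ with $v$ replaced by $-v$, and
$\hat L(s,u,t,v)=L(s,-u,t,-v)$. In view of \eqref{Lres} we need the limits of $g_1$,
$f_1$ and $k_1$ only. They are governed by the three phases
\[
\varphi_1(\zeta)=\log(1+\zeta)-\zeta+\frac{\zeta^2}2,\qquad
\varphi_2(\zeta)=-\log(1-\zeta)-\zeta-\frac{\zeta^2}2,
\]
and $\varphi_3=\varphi_1+\varphi_2$. Near the origin
$\varphi_j(\zeta)=\chi_j\zeta^3/3+O(\zeta^4)$, with $\chi_1=\chi_2=1$ and $\chi_3=2$.
Elsewhere we use only $\re\varphi_j$ and $e^{n\varphi_j}$, which are single-valued.
For $0<\delta<1$ let $\Sigma_1=\Gamma_\delta$, and let $\Sigma_2=\Sigma_3$ be the circle
through $\delta$ with center $1$, oriented clockwise. All three contours pass upwards
through $\delta$ and lie in $\re\zeta\ge\delta$. The following inequality is proved in
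section \ref{sect4}.

\begin{lemma}\label{lem:ineq}
For $j=1,2,3$ and $\zeta\in\Sigma_j$ we have
$\re\varphi_j(\zeta)\le\varphi_j(\delta)-\frac\delta4|\zeta-\delta|^2$.
\end{lemma}

Write $\varepsilon=n^{-1/3}$ and, for real $\alpha$ and $x$,
\[
J_j(\alpha,x)=\frac1{2\pi i\varepsilon}\int_{\Sigma_j}
\exp\Bigl(n\varphi_j(\zeta)+\alpha\frac{\zeta^2}{\varepsilon^2}-x\frac\zeta\varepsilon\Bigr)d\zeta .
\]
For bounded $\alpha$ and large $n$ the integral converges, and by Cauchy's theorem it
does not depend on $\delta$.

\begin{lemma}\label{lem:limit}
Let $\alpha_n\to\alpha$ and $\theta_n\to\theta$ be real sequences. There is a constant $C$
such that $|J_j(\alpha_n,\theta_n+x)|\le Ce^{-x}$ for all $x\ge0$ and all large $n$, and
for some $c>|\alpha|$,
\[
\lim_{n\to\infty}J_j(\alpha_n,\theta_n+x)=\frac1{2\pi i}\int_{\Gamma_c}
e^{\chi_jZ^3/3+\alpha Z^2-(\theta+x)Z}\,dZ .
\]
\end{lemma}

\begin{proof}
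Let $R\ge1$ bound $|\alpha_n|$ and $|\theta_n|$. Take $c=16R$ and $\delta=c\varepsilon$,
and substitute $\zeta=\varepsilon Z$. Since $n\varphi_j(c\varepsilon)$ is bounded, lemma
\ref{lem:ineq} gives
\[
n\re\varphi_j(\varepsilon Z)\le C-4R|Z-c|^2
\]
on the contour. Also $|\alpha_nZ^2-\theta_nZ|\le C+3R|Z-c|^2$ and $\re Z\ge1$. The
integrand is therefore bounded by a constant times $e^{-x-|Z-c|^2}$. Parametrize the contour by
signed arc length $y$ measured from $c$, going half way round in each direction in the
case of the circle. Then $|Z-c|\ge2|y|/\pi$, which proves the bound. For fixed $y$ we have
$Z\to c+iy$, $dZ/dy\to i$ and $n\varphi_j(\varepsilon Z)\to\chi_j(c+iy)^3/3$. The limit
follows by dominated convergence.
\end{proof}

The limits are Airy functions. Shifting $Z$ by $\tau$ in the Airy integral shows that,
for $c>|\tau|$,
\begin{equation}\label{airy}
\frac1{2\pi i}\int_{\Gamma_c}e^{Z^3/3+\tau Z^2-xZ}\,dZ
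=e^{\frac23\tau^3+\tau x}\Ai(x+\tau^2)=:\Ai^{(\tau)}(x),
\end{equation}
in the notation of \cite{FV12}. Put
\[
\Phi_{\tau,\xi}(x)=2^{1/6}\Ai^{(\tau)}(\sigma+\xi+2^{1/3}x),
\]
and let $H$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(x+y+\tilde\sigma)$. The next
fact is well known; a proof is included in section \ref{sect4}.

\begin{lemma}\label{lem:norm}
We have $\|H\|<1$.
\end{lemma}

\begin{proof}[Proof of theorem \ref{thm:tac}]
Let $\ell=a/2=\sqrt n\,(1+\sigma\varepsilon^2/2)$, so that
$E_1(z)=E_2(-z)=e^{-\ell z}(1+z/\ell)^n$. Let $\kappa=2^{-1/3}\ell\varepsilon$ and
\[
\alpha(t)=\frac{\varepsilon^2}2\Bigl(\frac{\ell^2t}{1-t}-n\Bigr),\qquad
\theta(t,v)=\varepsilon\Bigl(\ell^2-n+\frac{\ell v}{1-t}\Bigr).
\]
Substituting $w=\ell\zeta$ in $g_1$, and $z=-\ell\zeta$ in $f_1$ and $k_1$, we get the exact
formulas
\begin{align*}
g_1(x/\kappa)&=\frac{\ell\varepsilon}{\sqrt{1-t}}\,J_1\bigl(\alpha(t),\theta(t,v)+2^{1/3}x\bigr),\\
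f_1(x/\kappa)&=\frac{\ell\varepsilon}{\sqrt{1-s}}\,J_2\bigl(-\alpha(s),\theta(s,u)+2^{1/3}x\bigr),\\
k_1(x/\kappa)&=\ell\varepsilon\,J_3\bigl(0,2\varepsilon(\ell^2-n)+2^{1/3}x\bigr).
\end{align*}
In the last two the sign of $dz=-\ell\,d\zeta$ accounts for the clockwise orientation.
Under \eqref{scaling} we have $\ell\varepsilon\sim n^{1/6}$ and
$\varepsilon(\ell^2-n)\to\sigma$, and
\[
\alpha(s)\to\tau_1,\qquad\alpha(t)\to\tau_2,\qquad
\theta(s,u)\to\sigma+\xi_1,\qquad\theta(t,\pm v)\to\sigma\pm\xi_2 .
\]

Let $U$ be the unitary operator $U\psi(x)=\kappa^{-1/2}\psi(x/\kappa)$ on $L^2(0,\infty)$.
By lemma \ref{lem:limit}, \eqref{airy} and dominated convergence,
\[
d_1Uf_1\to c_1\Phi_{-\tau_1,\xi_1},\qquad d_2Ug_1\to c_2\Phi_{\tau_2,\xi_2},\qquad
d_2Ug_2\to c_2\Phi_{\tau_2,-\xi_2}
\]
in $L^2(0,\infty)$. The kernel of $UT_1U^{-1}$ is $\kappa^{-1}k_1((x+y)/\kappa)$. By the
same lemma it is bounded by $Ce^{-x-y}$ and tends to
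\[
\frac{2^{1/3}}{2\pi i}\int_{\Gamma_c}e^{2Z^3/3-(2\sigma+2^{1/3}(x+y))Z}\,dZ
=\Ai(x+y+\tilde\sigma).
\]
So $UT_1U^{-1}\to H$ in Hilbert--Schmidt norm. By lemma \ref{lem:norm} the inverse in
\eqref{Lres}, conjugated by $U$, converges in norm to $(I-H^2)^{-1}$. Hence $d_1d_2L$ tends to
\begin{equation}\label{limit}
c_1c_2\Bigl[\langle\Phi_{-\tau_1,\xi_1},\Phi_{\tau_2,\xi_2}\rangle
+\bigl\langle H\Phi_{-\tau_1,\xi_1},(I-H^2)^{-1}
(H\Phi_{\tau_2,\xi_2}-\Phi_{\tau_2,-\xi_2})\bigr\rangle\Bigr].
\end{equation}

We compare this with \eqref{Ltac}. The first term of \eqref{limit} is the integral in
\eqref{Ltac}, with $\lambda=2^{1/3}x$. Directly from the definitions,
\begin{align*}
H^2(x,y)&=\KA(x+\tilde\sigma,y+\tilde\sigma),&
c_1H\Phi_{-\tau_1,\xi_1}(x)&=B_{\xi_1+\sigma,-\tau_1}(x+\tilde\sigma),\\
c_2\Phi_{\tau_2,-\xi_2}(x)&=b_{\xi_2+\sigma,\tau_2}(x+\tilde\sigma),&
c_2H\Phi_{\tau_2,\xi_2}(x)&=B_{\xi_2+\sigma,\tau_2}(x+\tilde\sigma).
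\end{align*}
By \eqref{rankone} the second term of \eqref{limit} is thus the rest of \eqref{Ltac}, and
$d_1d_2L\to L_\tac(\tau_1,\xi_1,\tau_2,\xi_2)$.

The product $c_1c_2$ equals $e^{2\tau_1\xi_1-2\tau_2\xi_2}$ times its value at
$(-\xi_1,-\xi_2)$. Since $\hat L(s,u,t,v)=L(s,-u,t,-v)$, it follows that $d_1d_2\hat L$ tends to
the second term of \eqref{calLtac}. Finally, Brownian scaling gives
$\frac12n^{-1/6}p_{t-s}(u,v)=p_{2(\tau_2-\tau_1)}(\xi_1,\xi_2)$, and the conjugation factor in $q$
tends to $1$. So $-d_1d_2q$ tends to the last term of \eqref{calLtac}.
\end{proof}

\begin{remark}
The proof is unchanged if $(\sigma,\tau_1,\tau_2,\xi_1,\xi_2)$ is replaced by a convergent
sequence of parameters, as far as $L$ and $\hat L$ are concerned. The convergence of
$d_1d_2(\mathcal{L}_n+q)$ is therefore uniform on compact sets in all five parameters.
\end{remark}

\section{Auxiliary results}\label{sect4}

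Here we supply the four proofs that were postponed.

\begin{proof}[Proof of lemma \ref{lem:rolle}]
Let $D=d/dw$. By Rolle's theorem $D^n(e^{-a_1w}h)=e^{aw}(D+a)^nP_2$ has at least $m$ real
zeros. The polynomial $(D+a)^nP_2$ has degree less than $m$, so it is zero. As $a\ne0$, the
operator $D+a$ is injective on polynomials, and $P_2=0$. Then $P_1$ has $N\ge n$ zeros and
vanishes too.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:pos}]
We saw in section \ref{sect2.2} that $M_0=T_1T_2$ and $\hat M_0=T_2T_1$. These operators have
finite rank, and $\det(I-T_1T_2)=\det(I-T_2T_1)$ is real and non-zero for every $a>0$. Now fix
the endpoints and let $a$ vary. We have $k_i(x)=k_i^0(x+a)$, where $k_i^0\in X_i$ does not
depend on $a$. So $T_i$ is continuous in $a$ in Hilbert--Schmidt norm and tends to $0$ as
$a\to\infty$. The determinant is thus continuous in $a$ and tends to $1$, and it must be
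positive.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:ineq}]
Let $\eta=\zeta-\delta$, $\rho=|\eta|$ and $\Delta_j=\re\varphi_j(\zeta)-\varphi_j(\delta)$.
Apply $\log y\le y-1$ to $y=|1+\zeta|^2/(1+\delta)^2$. Since $\re\eta\ge0$, this gives
\[
\log|1+\zeta|-\log(1+\delta)\le\re\eta+\frac{\rho^2}{2(1+\delta)} .
\]
On the line we have $\re\eta=0$ and $\eta^2=-\rho^2$, so
\[
\Delta_1\le\frac{\rho^2}{2(1+\delta)}-\frac{\rho^2}2\le-\frac{\delta\rho^2}4 .
\]
On the circle $|1-\zeta|=1-\delta$, which means that $\rho^2=2(1-\delta)\re\eta$. In particular
$\re\eta\ge\rho^2/2$, and therefore
\begin{align*}
\Delta_2&=-(1+\delta)\re\eta-\frac12\re(\eta^2)
\le-(1+\delta)\frac{\rho^2}2+\frac{\rho^2}2=-\frac{\delta\rho^2}2,\\
\Delta_3&\le\frac{\rho^2}{2(1+\delta)}-\re\eta
\le\frac{\rho^2}{2(1+\delta)}-\frac{\rho^2}2\le-\frac{\delta\rho^2}4 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:norm}]
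The Fourier transform of $\Ai$ has modulus one, so the operator with kernel
$\Ai(x+y+\tilde\sigma)$ is an isometry of $L^2(\mathbb{R})$. Its compression $H$ is compact and
self-adjoint, with $\|H\|\le1$. If $\|H\|=1$, then $H\psi=\pm\psi$ for some $\psi\neq0$. By the
isometry property, $\int_0^\infty\Ai(x+y+\tilde\sigma)\psi(y)\,dy$ then vanishes for $x<0$. The
decay of $\Ai$ makes this integral an entire function of $x$, so it vanishes identically. This
contradicts $H\psi=\pm\psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFvM13}
M.~Adler, P.~L.~Ferrari and P.~van Moerbeke, \emph{Nonintersecting random walks in the
neighborhood of a symmetric tacnode}, Ann. Probab. \textbf{41} (2013), 2599--2647.

\bibitem{AJvM14}
M.~Adler, K.~Johansson and P.~van Moerbeke, \emph{Double Aztec diamonds and the tacnode
process}, Adv. Math. \textbf{252} (2014), 518--571.

\bibitem{BC03}
E.~Basor and Y.~Chen, \emph{A note on Wiener--Hopf determinants and the Borodin--Okounkov
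identity}, arXiv:math/0202062.

\bibitem{BW00}
E.~L.~Basor and H.~Widom, \emph{On a Toeplitz determinant identity of Borodin and Okounkov},
Integral Equations Operator Theory \textbf{37} (2000), 397--401.

\bibitem{De12}
S.~Delvaux, \emph{The tacnode kernel: equality of Riemann--Hilbert and Airy resolvent
formulas}, arXiv:1211.4845.

\bibitem{DKZ11}
S.~Delvaux, A.~B.~J.~Kuijlaars and L.~Zhang, \emph{Critical behavior of non-intersecting
Brownian motions at a tacnode}, Comm. Pure Appl. Math. \textbf{64} (2011), 1305--1383.

\bibitem{EM98}
B.~Eynard and M.~L.~Mehta, \emph{Matrices coupled in a chain. I. Eigenvalue correlations},
J. Phys. A \textbf{31} (1998), 4449--4456.

\bibitem{FV12}
P.~L.~Ferrari and B.~Vet\H{o}, \emph{Non-colliding Brownian bridges and the asymmetric
tacnode process}, Electron. J. Probab. \textbf{17} (2012), no.~44, 1--17.

\bibitem{FV17}
P.~L.~Ferrari and B.~Vet\H{o}, \emph{The hard-edge tacnode process for Brownian motion},
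arXiv:1608.00394.

\bibitem{Jo01}
K.~Johansson, \emph{Universality of the local spacing distribution in certain ensembles of
Hermitian Wigner matrices}, Comm. Math. Phys. \textbf{215} (2001), 683--705.

\bibitem{Jo03}
K.~Johansson, \emph{Discrete polynuclear growth and determinantal processes}, Comm. Math.
Phys. \textbf{242} (2003), 277--329.

\bibitem{Jo13}
K.~Johansson, \emph{Non-colliding Brownian motions and the extended tacnode process}, Comm.
Math. Phys. \textbf{319} (2013), 231--267; numbering as in arXiv:1105.4027.

\bibitem{KM59}
S.~Karlin and J.~McGregor, \emph{Coincidence probabilities}, Pacific J. Math. \textbf{9}
(1959), 1141--1164.

\bibitem{KT13}
M.~Katori and H.~Tanemura, \emph{Complex Brownian motion representation of the Dyson model},
Electron. Commun. Probab. \textbf{18} (2013), no.~4, 1--16.

\bibitem{LW16}
K.~Liechty and D.~Wang, \emph{Nonintersecting Brownian motions on the unit circle}, Ann.
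Probab. \textbf{44} (2016), 1134--1211.

\bibitem{Xu26}
T.~Xu, \emph{Moment generating function of the tacnode process}, arXiv:2606.17771.

\end{thebibliography}
\end{document}
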